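\documentclass[10pt]{amsart}
\usepackage[left=2.8cm, right=2.8cm, top=2.2cm, bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydefn}[mythm]{Definition}
\theoremstyle{remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}
\newcommand{\ak}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\cech}{\check{C}}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tor}{Tor}

\title{A Short Proof of the Almost Coherence of Higher Direct Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tongmu He proved that quasi-coherent almost coherent modules are stable under higher direct images along a flat proper morphism of finite presentation, provided that its source and target have almost coherent structure sheaves. We deduce this theorem from Grothendieck's finiteness theorem by one descending induction on the cohomological degree. Only the morphism is descended to a Noetherian base, and no torsion exponent is carried through the induction. The same argument shows that flatness is unnecessary over a universally almost coherent base.
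\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{mypara}
By Grothendieck's finiteness theorem \cite[3.2.1]{ega3}, a coherent module on a proper scheme over a Noetherian ring has finitely generated cohomology. Kiehl \cite[2.9']{kiehl} found a version over arbitrary rings, in terms of pseudo-coherent complexes. It implies that the higher direct images along a proper morphism of finite presentation $f:X\to S$ preserve coherence when $\ca{O}_S$ is \emph{universally coherent}, that is, when $S$ is covered by affine opens $\spec(A)$ for which all the rings $A[T_1,\dots,T_n]$, $n\geq 0$, are coherent.
\end{mypara}

\begin{mypara}\label{para:history}
Faltings' approach to $p$-adic Hodge theory \cite{faltings} calls for such a statement in almost algebra, where one fixes a ring $R$ with an ideal $\ak{m}=\ak{m}^2$ and neglects the modules killed by $\ak{m}$. Abbes-Gros showed that $\mathrm{R}^qf_*$ preserves quasi-coherent almost coherent modules in two cases. In the first, $\ca{O}_S$ is universally coherent (\cite[2.8.14]{ag}, see also Zavyalov \cite[5.1.3]{zav}). In the second, $f$ is flat and projective and $\ca{O}_S$ is \emph{universally almost coherent}, meaning that the polynomial rings above are almost coherent (\cite[2.8.18]{ag}). Projectivity was then removed by T.~He, who thereby extended their relative Hodge-Tate spectral sequence to proper morphisms \cite[\S 8]{he}. Our purpose is to give a short proof of his theorem.
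\end{mypara}

\begin{mythm}[{He \cite[7.1]{he}, see \ref{thm:main}}]\label{thm:intro}
Suppose that a morphism of $R$-schemes $f:X\to S$ has the following properties:
\begin{enumerate}
\item it is flat, proper and of finite presentation;
\item the structure sheaves of $X$ and $S$ are almost coherent.
\end{enumerate}
Then each functor $\mathrm{R}^qf_*$ takes quasi-coherent almost coherent $\ca{O}_X$-modules to quasi-coherent almost coherent $\ca{O}_S$-modules.
\end{mythm}

In \cite{he}, the ideal $\ak{m}$ is required to be generated by the $l$-th powers of its elements for every $l\geq 1$. We only use the consequence $\ak{m}=\ak{m}^2$.

The original proof fixes $\pi\in\ak{m}$, resolves the given module $\ca{M}$ up to $\pi$-torsion on a \v Cech hypercovering, and descends the resolution, along with a family of homotopies, to a Noetherian model depending on $\pi$. This requires theories of homotopy, pseudo-coherence and glueing up to powers of $\pi$, with exponents independent of $\pi$ \cite[\S\S 3--5]{he}. We need none of them. For $S=\spec(A)$, the argument of Section \ref{sec:proof} runs as follows.
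\begin{enumerate}
\item We choose one Noetherian model $X_0/A_0$ of $X/A$, with projection $p:X\to X_0$. Instead of descending $\ca{M}$, we push it forward. A large coherent submodule $\ca{G}$ of $p_*\ca{M}$ gives a map $p^*\ca{G}\to\ca{M}$ whose cokernel is killed by any prescribed finite subset of $\ak{m}$.
\item The derived base change $P$ of $\ca{G}$ from $A_0$ to $A$ has almost coherent cohomology sheaves. By Grothendieck's theorem on $X_0$, its global cohomology is almost coherent too.
\item The cone of the map from $P$ to the image of $p^*\ca{G}$ in $\ca{M}$ has cohomology only in negative degrees. A descending induction therefore applies, once it is stated for complexes. The error made in (1) is removed at each step, so errors never accumulate.
\end{enumerate}
Flatness enters in a single local computation. In Section \ref{sec:remark} we modify that computation and obtain a common generalization of the two cases recalled in \ref{para:history}.

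\begin{mypara}
The ingredients have the following origins. The descending induction is the one used for projective morphisms by Serre \cite{serre} and Illusie \cite[III.2.2]{sga6}, and adapted to almost algebra in \cite[2.8.18]{ag}; here $P$ plays the role of a sum of twists of $\ca{O}_X$. That complexes can replace vector bundles on a general scheme is familiar from Lipman-Neeman \cite{ln}, and resolutions over a \v Cech nerve are used in \cite{kiehl} and \cite{he}.

The closest argument is that of Hall-Li \cite[5.3]{hl}, who reprove and extend Kiehl's theorem by derived base change from a Noetherian model. In particular, they use coherent submodules of a direct image on the model, as in (1). They point to Lurie \cite[5.5.5]{lurie}, To\"en \cite{toen} and Halpern-Leistner and Preygel \cite[2.4.7]{hlp} for related reductions. Their results concern pseudo-coherent complexes, whereas an almost coherent module need not even be of finite type. Our contribution is to make this method work in almost algebra, with ordinary \v Cech complexes in place of derived geometry. None of the results mentioned in this paragraph is used below: we rely only on the classical facts listed in \ref{para:facts}, and we prove all the almost algebra that we need.
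\end{mypara}

\section{Notation and Conventions}

\begin{mypara}
Rings are commutative with unit. Throughout, $R$ is a ring and $\ak{m}$ is an ideal of $R$ with $\ak{m}=\ak{m}^2$. Complexes are indexed cohomologically, $\tau^{\leq n}$ is the canonical truncation, and a module is regarded as a complex placed in degree $0$.
\end{mypara}

\begin{mydefn}[{cf. \cite[2.7.3]{ag}, \cite[6.1]{he}}]
A module $M$ over an $R$-algebra $A$ is \emph{almost finite} (or of almost finite type) if, for every $\pi\in\ak{m}$, some linear map $A^n\to M$ has cokernel killed by $\pi$. It is \emph{almost coherent} if, in addition, every linear map $A^n\to M$ has almost finite kernel.

A module $\ca{M}$ on an $R$-scheme $Y$ is \emph{almost finite} if, for every $\pi\in\ak{m}$, there is Zariski locally on $Y$ a linear map $\ca{O}_Y^n\to\ca{M}$ with cokernel killed by $\pi$. It is \emph{almost coherent} if, in addition, every linear map $\ca{O}_U^n\to\ca{M}|_U$, with $U\subseteq Y$ open, has almost finite kernel. Both conditions are local on $Y$. A ring or a structure sheaf is called almost coherent if it is so as a module over itself.
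\end{mydefn}

\begin{mypara}\label{para:facts}
We use the following classical facts.
\begin{enumerate}
\item\label{fact:model} A proper scheme $X$ of finite presentation over a ring $A$ is the base change of a proper scheme $X_0$ over a finitely generated $\bb{Z}$-subalgebra $A_0\subseteq A$. If $X$ is flat over $A$, one can choose $X_0$ flat over $A_0$ (\cite[8.8.2, 8.10.5, 11.2.6]{ega4}).
\item\label{fact:finite} A coherent module on a proper scheme over a Noetherian ring has finitely generated cohomology modules (\cite[3.2.1]{ega3}).
\item\label{fact:union} A quasi-coherent module on a Noetherian scheme is the filtered union of its coherent submodules (\cite[01PG]{stacks}).
\item\label{fact:cech} If $f:X\to\spec(A)$ is quasi-compact and separated and $\ca{M}$ is quasi-coherent, then $\mathrm{R}^qf_*\ca{M}$ is the quasi-coherent module associated with $H^q(X,\ca{M})$. The latter is computed by the ordered \v Cech complex of any finite affine open covering (\cite[01XJ, 01XK, 01XD, 01FM]{stacks}).
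\item\label{fact:free} Over a Noetherian ring, a bounded above complex with finitely generated cohomology modules receives a quasi-isomorphism from a bounded above complex of finite free modules (\cite[066E]{stacks}).
\end{enumerate}
\end{mypara}

\section{Almost Coherent Modules}\label{sec:coh}

In this section, modules are taken over a fixed $R$-algebra $A$. The statements \ref{para:finite}--\ref{lem:affine} are standard (cf. \cite[2.7, 2.8]{ag}, \cite[\S 2.6]{zav}, \cite[\S 6]{he}).

\begin{mypara}\label{para:finite}
For a module $M$, let $I(M)$ be the set of $r\in R$ such that $rM$ lies in a finitely generated submodule of $M$. It is an ideal, and $M$ is almost finite exactly when $\ak{m}\subseteq I(M)$. For a submodule $N\subseteq M$, we have
\begin{align}\label{eq:ideal}
I(N)\cdot I(M/N)\subseteq I(M)\subseteq I(M/N).
\end{align}
Indeed, $rN\subseteq N_0$ and $sM\subseteq M_0+N$ imply $rsM\subseteq M_0+N_0$, and the second inclusion is clear. Since $\ak{m}^2=\ak{m}$, we get two consequences:
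\begin{enumerate}
\item quotients and extensions of almost finite modules are almost finite;
\item if $\pi M$ lies in an almost finite submodule of $M$ for each $\pi\in\ak{m}$, then $M$ is almost finite.
\end{enumerate}
\end{mypara}

\begin{mylem}\label{lem:kernel}
If $u:N\to M$ is a linear map from an almost finite module to an almost coherent module, then $\ke(u)$ is almost finite and $\cok(u)$ is almost coherent.
\end{mylem}
\begin{proof}
Given $\pi\in\ak{m}$, choose $v:A^n\to N$ whose image contains $\pi N$. Then $\pi\ke(u)\subseteq v(\ke(uv))\subseteq\ke(u)$. Since $\ke(uv)$ is almost finite, so is $\ke(u)$ by \ref{para:finite}.

The module $\cok(u)$ is almost finite by \ref{para:finite}. A map $\varphi:A^n\to\cok(u)$ lifts to $\psi:A^n\to M$, and $\ke(\varphi)$ is a quotient of the kernel of $(\psi,u):A^n\oplus N\to M$. That kernel is almost finite by the first part.
\end{proof}

\begin{mylem}\label{lem:five}
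Let $M_1\to M_2\to M_3\to M_4\to M_5$ be an exact sequence with $M_5$ almost coherent.
\begin{enumerate}
\item If $M_2$ and $M_4$ are almost finite, then $M_3$ is almost finite.
\item If $M_2$ and $M_4$ are almost coherent and $M_1$ is almost finite, then $M_3$ is almost coherent.
\end{enumerate}
In particular, almost coherent modules are stable under kernels, cokernels, images and extensions. If $A$ is almost coherent, a complex of finite free modules thus has almost coherent cohomology.
\end{mylem}
\begin{proof}
The module $M_3$ is an extension of $\ke(M_4\to M_5)$ by $Q=\cok(M_1\to M_2)$, so (1) follows from \ref{lem:kernel} and \ref{para:finite}. For (2), it remains to consider a map $\varphi:A^n\to M_3$. The module $N=\varphi^{-1}(Q)=\ke(A^n\to M_4)$ is almost finite, and $Q$ is almost coherent by \ref{lem:kernel}. Hence $\ke(\varphi)=\ke(N\to Q)$ is almost finite, again by \ref{lem:kernel}. The last assertions follow from (2) by taking some terms to be zero.
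\end{proof}

\begin{mylem}\label{lem:approx}
A module $M$ is almost finite (resp. almost coherent) if, for every finitely generated ideal $\ak{a}\subseteq\ak{m}$, there is a map $u:N\to M$ with $N$ almost finite (resp. almost coherent) whose kernel and cokernel are killed by $\ak{a}$.
\end{mylem}
\begin{proof}
In both cases $M$ is almost finite by \ref{para:finite}. In the second case, consider $\varphi:A^n\to M$ and $\pi,\pi'\in\ak{m}$. Choose $u$ for $\ak{a}=(\pi,\pi')$, and then $\psi:A^n\to N$ with $u\psi=\pi\varphi$. As $\psi$ maps $\ke(\varphi)$ into $\ke(u)$, we have $\pi'\ke(\varphi)\subseteq\ke(\psi)$, whence
\begin{align*}
\pi\pi'\ke(\varphi)\subseteq\pi\ke(\psi)\subseteq\ke(\varphi).
\end{align*}
The middle term is almost finite, so $\pi\pi'\ak{m}\subseteq I(\ke(\varphi))$ by \eqref{eq:ideal}. We conclude since $\ak{m}^3=\ak{m}$.
\end{proof}

\begin{mylem}\label{lem:affine}
A module $M$ is almost finite (resp. almost coherent) if and only if the associated sheaf $\widetilde{M}$ on $\spec(A)$ is.
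\end{mylem}
\begin{proof}
Suppose that $\widetilde{M}$ is almost finite, and let $\pi\in\ak{m}$. There is a finite covering by principal opens $D(g)$ such that each $\pi M_g$ lies in a finitely generated submodule of $M_g$. The numerators of all the generators span a finitely generated $N\subseteq M$ such that $\pi(M/N)$ vanishes locally, hence vanishes. So $M$ is almost finite. The converse is clear.

Applying this to kernels, we see that $M$ is almost coherent if $\widetilde{M}$ is. For the converse it suffices to consider maps $A_g^n\to M_g$. After multiplication by a power of the unit $g$, such a map is the localization of a map $A^n\to M$, so its kernel is the localization of an almost finite module.
\end{proof}

The next notion, modelled on $q$-pseudo-coherence \cite{sga6}, will be our induction hypothesis.

\begin{mydefn}
Let $q\in\bb{Z}$. A complex of modules $C$ is \emph{almost $q$-coherent} if $H^q(C)$ is almost finite and $H^i(C)$ is almost coherent for all $i>q$.
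\end{mydefn}

\begin{mylem}\label{lem:triangle}
In a distinguished triangle $C'\to C\to C''\to C'[1]$, if $C'$ and $C''$ are almost $q$-coherent, then so is $C$.
\end{mylem}
\begin{proof}
To the exact sequence
\begin{align*}
H^{i-1}(C'')\longrightarrow H^i(C')\longrightarrow H^i(C)\longrightarrow H^i(C'')\longrightarrow H^{i+1}(C'),
\end{align*}
apply \ref{lem:five}.(1) when $i=q$ and \ref{lem:five}.(2) when $i>q$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{mythm}\label{thm:main}
Let $\ak{m}=\ak{m}^2$ be an ideal of a ring $R$, let $X$ and $S$ be $R$-schemes with almost coherent structure sheaves, and let $f:X\to S$ be a flat proper $R$-morphism of finite presentation. If an $\ca{O}_X$-module $\ca{M}$ is quasi-coherent and almost coherent, then so is the $\ca{O}_S$-module $\mathrm{R}^qf_*\ca{M}$ for every $q\geq 0$.
\end{mythm}

\begin{proof}
By \ref{para:facts}.(\ref{fact:cech}) and \ref{lem:affine}, we may take $S=\spec(A)$ with $A$ almost coherent, and we must show that the $A$-modules $H^q(X,\ca{M})$ are almost coherent. Fix a flat proper model $X_0$ over a Noetherian subring $A_0\subseteq A$ as in \ref{para:facts}.(\ref{fact:model}), and an affine open covering $V_0,\dots,V_k$ of $X_0$. The projection $p:X\to X_0$ is affine, and so are the intersections of the $V_j$. No $R$-algebra structure on $A_0$ is needed.

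By a \emph{presheaf} we mean a presheaf on the ordered set of affine opens $V$ of $X_0$. Presheaves of $A$-modules (or of $A_0$-modules) form an abelian category, in which exactness is tested on each $V$. A quasi-coherent $\ca{O}_X$-module $\ca{N}$ defines a presheaf of $A$-modules $\underline{\ca{N}}:V\mapsto\ca{N}(p^{-1}V)$, and $\ca{N}\mapsto\underline{\ca{N}}$ is exact. For a complex of presheaves $K$, let $\cech(K)$ be its total ordered \v Cech complex:
\begin{align*}
\cech(K)^n=\bigoplus_{r=0}^k\ \bigoplus_{j_0<\cdots<j_r}K^{n-r}(V_{j_0}\cap\cdots\cap V_{j_r}).
\end{align*}
The functor $\cech$ commutes with shifts and cones, and it preserves quasi-isomorphisms because $r$ takes finitely many values. It therefore induces a triangulated functor on derived categories. By \ref{para:facts}.(\ref{fact:cech}),
\begin{align}\label{eq:cech}
H^i(\cech(\underline{\ca{N}}))=H^i(X,\ca{N}).
\end{align}

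Let $\scr{D}$ be the class of complexes $K$ of presheaves of $A$-modules such that $H^i(K)=0$ for $i>0$, and such that each $H^i(K)$ is isomorphic to $\underline{\ca{N}}$ for some quasi-coherent almost coherent $\ca{O}_X$-module $\ca{N}$.

\begin{mylem}\label{lem:generate}
Let $\ca{F}$ be a quasi-coherent almost finite $\ca{O}_X$-module, and let $\ak{a}\subseteq\ak{m}$ be a finitely generated ideal. There are a coherent $\ca{O}_{X_0}$-module $\ca{G}$ and a map $p^*\ca{G}\to\ca{F}$ whose cokernel is killed by $\ak{a}$.
\end{mylem}
\begin{proof}
By \ref{lem:affine}, for each $j$ there are finitely many elements of $\ca{F}(p^{-1}V_j)=(p_*\ca{F})(V_j)$ whose span over $\ca{O}_X(p^{-1}V_j)$ contains $\ak{a}\ca{F}(p^{-1}V_j)$. As $p_*\ca{F}$ is quasi-coherent and the $V_j$ are quasi-compact, \ref{para:facts}.(\ref{fact:union}) gives a coherent submodule $\ca{G}\subseteq p_*\ca{F}$ containing all these sections. Take the map adjoint to the inclusion.
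\end{proof}

\begin{mylem}\label{lem:pullback}
For every coherent $\ca{O}_{X_0}$-module $\ca{G}$, there is a complex $P\in\scr{D}$ such that $H^0(P)=\underline{p^*\ca{G}}$ and all the $A$-modules $H^i(\cech(P))$ are almost coherent.
\end{mylem}
\begin{proof}
Any presheaf of $A_0$-modules $G$ is a quotient of the presheaf sending $V$ to the free $A_0$-module on the set $G(V)$. By iteration, the presheaf $V\mapsto\ca{G}(V)$ has a resolution $L=(\cdots\to L^{-1}\to L^0)$ in which every $L^i(V)$ is a free $A_0$-module, of arbitrary rank. Put $P=L\otimes_{A_0}A$, the tensor product being taken on each $V$.

For an affine open $V=\spec(B_0)$ of $X_0$, we have
\begin{align}\label{eq:tor}
H^{-i}(P)(V)=\tor_i^{A_0}(\ca{G}(V),A).
\end{align}
This is a module over $B=B_0\otimes_{A_0}A=\ca{O}_X(p^{-1}V)$, functorially in $V$, and its formation commutes with inverting an element of $B_0$. As $p$ is affine, it follows that $H^{-i}(P)=\underline{\ca{T}_i}$ for a quasi-coherent $\ca{O}_X$-module $\ca{T}_i$, with $\ca{T}_0=p^*\ca{G}$. Since $B_0$ is Noetherian and flat over $A_0$, we can also compute \eqref{eq:tor} with a resolution of $\ca{G}(V)$ by finite free $B_0$-modules. Thus \eqref{eq:tor} is a cohomology module of a complex of finite free modules over the almost coherent ring $B$. By \ref{lem:five} and \ref{lem:affine}, $\ca{T}_i$ is almost coherent. Hence $P\in\scr{D}$.

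Next, $\cech(L)$ is a bounded above complex of free $A_0$-modules. Its cohomology modules are the $H^i(X_0,\ca{G})$, which are finitely generated by \ref{para:facts}.(\ref{fact:finite}). By \ref{para:facts}.(\ref{fact:free}), there is a quasi-isomorphism $E\to\cech(L)$ with $E$ a bounded above complex of finite free $A_0$-modules. It is a homotopy equivalence, since both complexes are bounded above with projective terms. Therefore $\cech(P)=\cech(L)\otimes_{A_0}A$ is homotopy equivalent to $E\otimes_{A_0}A$, whose cohomology is almost coherent by \ref{lem:five}.
\end{proof}

\begin{mylem}\label{lem:induction}
For every $q\in\bb{Z}$ and every $K\in\scr{D}$, the complex $\cech(K)$ is almost $q$-coherent.
\end{mylem}
\begin{proof}
We use descending induction on $q$, for all $K$ at once. The case $q>k$ is clear, since $\cech(K)$ is quasi-isomorphic to $\cech(\tau^{\leq 0}K)$, which vanishes in degrees $>k$. Assume the assertion for $q+1$, and call a complex of presheaves $K$ \emph{good} if $\cech(K)$ is almost $q$-coherent. By \ref{lem:triangle}, an extension of good complexes is good.

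\emph{Step 1: every $K\in\scr{D}$ with $H^0(K)=0$ is good.} Indeed, $K[-1]\in\scr{D}$ and $H^i(\cech(K))=H^{i+1}(\cech(K[-1]))$, so this is the induction hypothesis.

\emph{Step 2: $\underline{\ca{F}}$ is good for every quasi-coherent almost coherent $\ca{O}_X$-module $\ca{F}$.} Let $\ak{a}\subseteq\ak{m}$ be a finitely generated ideal. Choose $u:p^*\ca{G}\to\ca{F}$ as in \ref{lem:generate}, and then $P$ as in \ref{lem:pullback}. We saw that $p^*\ca{G}=\ca{T}_0$ is almost coherent. Hence the kernel of $u$ and its image $\ca{N}$ are quasi-coherent and almost coherent, by \ref{lem:five} and \ref{lem:affine}. Complete the composite $P\to H^0(P)\to\underline{\ca{N}}$ to a distinguished triangle
\begin{align*}
P\longrightarrow\underline{\ca{N}}\longrightarrow Q\longrightarrow P[1].
\end{align*}
Then $H^i(Q)=0$ for $i\geq 0$, $H^{-1}(Q)=\underline{\ke(u)}$, and $H^i(Q)=H^{i+1}(P)$ for $i<-1$. So $Q$ is good by Step 1. As $P$ is good by \ref{lem:pullback}, $\underline{\ca{N}}$ is good.

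Now $\ak{a}$ kills $\ca{F}/\ca{N}$, hence all its cohomology modules, hence the kernel and cokernel of each map $H^i(X,\ca{N})\to H^i(X,\ca{F})$. Since $\ak{a}$ is arbitrary, \eqref{eq:cech} and \ref{lem:approx} show that $\underline{\ca{F}}$ is good.

\emph{Step 3: every $K\in\scr{D}$ is good.} In the distinguished triangle $\tau^{\leq-1}K\to K\to H^0(K)\to(\tau^{\leq-1}K)[1]$, the first term is good by Step 1 and the third by Step 2.
\end{proof}

Taking $K=\underline{\ca{M}}$ and $q=-1$ in \ref{lem:induction}, we find by \eqref{eq:cech} that $H^i(X,\ca{M})$ is almost coherent for all $i\geq 0$. This proves \ref{thm:main}.
\end{proof}

\section{Remark on the Flatness Assumption}\label{sec:remark}

\begin{mypara}
The flatness of $f$ and the almost coherence of $\ca{O}_X$ served only to show that the $B$-module \eqref{eq:tor} is almost coherent. This can also be obtained from a hypothesis on the base alone. The resulting statement contains both cases recalled in \ref{para:history}, and for $\ak{m}=R$ it is Kiehl's theorem for coherent modules.
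\end{mypara}

\begin{mythm}\label{thm:nonflat}
Let $S$ be an $R$-scheme with $\ca{O}_S$ universally almost coherent. Then the conclusion of {\rm\ref{thm:main}} holds for every proper morphism of finite presentation $f:X\to S$.
\end{mythm}
\begin{proof}
We may take $S=\spec(A)$ with $A[T_1,\dots,T_n]$ almost coherent for all $n\geq 0$. Choose a proper model $X_0/A_0$ by \ref{para:facts}.(\ref{fact:model}), not necessarily flat. In the notation of \ref{lem:pullback}, write $B_0$ as a quotient of $B_0'=A_0[T_1,\dots,T_n]$. This ring is Noetherian and flat over $A_0$, so a resolution of $\ca{G}(V)$ by finite free $B_0'$-modules computes $N=\tor_i^{A_0}(\ca{G}(V),A)$. By \ref{lem:five}, $N$ is almost coherent over $B'=A[T_1,\dots,T_n]$. It is then almost coherent over the quotient $B$ of $B'$: a $B$-module is almost finite over $B$ if it is so over $B'$, and the kernel of a map $B^r\to N$ is a quotient of the kernel of the composite $(B')^r\to B^r\to N$. The rest of the proof of \ref{thm:main} applies unchanged.
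\end{proof}

\begin{thebibliography}{EGA IV}

\bibitem[AG24]{ag}
A.~Abbes and M.~Gros, \emph{Les suites spectrales de Hodge-Tate}, Ast\'erisque \textbf{448} (2024). Numbering as quoted in \cite{he}.

\bibitem[EGA III]{ega3}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[EGA IV]{ega4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fal02]{faltings}
G.~Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002), 185--270.

\bibitem[He22]{he}
T.~He, \emph{Almost coherence of higher direct images}, arXiv:2212.01797.

\bibitem[HL26]{hl}
J.~Hall and O.~Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.

\bibitem[HLP23]{hlp}
D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. \textbf{159} (2023), 530--589.

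\bibitem[Kie72]{kiehl}
R.~Kiehl, \emph{Ein ``Descente''-Lemma und Grothendiecks Projektionssatz f\"ur nichtnoethersche Schemata}, Math. Ann. \textbf{198} (1972), 287--316.

\bibitem[LN07]{ln}
J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Lur04]{lurie}
J.~Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, Massachusetts Institute of Technology, 2004.

\bibitem[Ser55]{serre}
J.-P.~Serre, \emph{Faisceaux alg\'ebriques coh\'erents}, Ann. of Math. (2) \textbf{61} (1955), 197--278.

\bibitem[SGA 6]{sga6}
P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

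\bibitem[To\"e12]{toen}
B.~To\"en, \emph{Proper local complete intersection morphisms preserve perfect complexes}, arXiv:1210.2827.

\bibitem[Zav25]{zav}
B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, Mem. Eur. Math. Soc. \textbf{19}, EMS Press, 2025.

\end{thebibliography}

\end{document}
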